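\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\newcommand{\X}{\mathscr X}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\J}{\mathscr J}
\newcommand{\A}{\mathscr A}
\newcommand{\El}{\mathscr E}
\newcommand{\Pol}{\mathscr P}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{The Chaotic Representation Property of Quadratically Stable Families of Martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
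\maketitle

\begin{abstract}
\noindent Let $\X$ be a family of square integrable martingales on $[0,T]$ with deterministic predictable covariations. Di Tella and Engelbert proved that $\X$ has the chaotic representation property (CRP) if it contains its compensated covariations and its monomials are total. We require only that the compensated covariations be iterated integrals of order at most two. We show in Theorem \ref{main} that the chaos space is then exactly the closure of the polynomials, so that their density is necessary as well as sufficient. Order two cannot be raised to three, and density cannot be weakened to the predictable representation property. We then decide when the criterion holds for affine structure equations: the solution of $\mathrm d[X,X]_t=\mathrm dt+(\alpha+\beta X_{t-})\dd X_t$, $X_0=0$, has the CRP on $[0,T]$ if and only if $2\beta T\le\alpha^2$. In particular, the Az\'ema martingale with parameter $\beta$ has the CRP if and only if $\beta\le0$. This settles the cases $\beta<-2$ and $\beta>0$ left open by \'Emery in 1989.
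\end{abstract}

\section{Introduction}
It\^o \cite{I51,I56} showed that square integrable functionals of Brownian motion and of Poisson random measures are orthogonal sums of multiple integrals. Iterated integrals retain their orthogonality for every \emph{normal} martingale, that is, whenever $\langle X,X\rangle_t=t$. Meyer asked for which normal martingales they span the whole $L^2$-space. This is the \emph{chaotic representation property} (CRP). It implies the \emph{predictable representation property} (PRP), but \'Emery \cite{E96,E01} showed that the converse is false.

The first examples without independent increments were found by \'Emery \cite{E89} among the \emph{Az\'ema martingales}, the solutions of
\[
\mathrm d[X,X]_t=\mathrm dt+\beta X_{t-}\dd X_t .
\]
He proved the CRP for $-2\le\beta\le0$. His argument places the polynomials of $X$ in the chaos space and then uses their density. It was extended to time-dependent coefficients, with $\beta$ still in $[-2,0]$, by Attal and Belton \cite{AB}, and to certain multidimensional Az\'ema martingales in \cite{E06}. For the remaining values of $\beta$ the problem is recorded as open by Enriquez \cite{En}, and we know of no later solution.

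A second line of work concerns families of martingales. Nualart and Schoutens \cite{NS} obtained the CRP for the Teugels martingales of a L\'evy process with exponential moments. Di Tella and Engelbert \cite[Theorem 5.8]{DE} proved it for every family $\X$ with deterministic predictable covariations under two hypotheses:
\begin{itemize}
\item[(a)] $\X$ is \emph{compensated-covariation stable}: $[X,Y]-\langle X,Y\rangle\in\X$ for all $X,Y\in\X$;
\item[(b)] the monomials $X^1_{t_1}\cdots X^n_{t_n}$, $X^i\in\X$, $n\ge0$, belong to $L^2$ and are total there.
\end{itemize}
Product formulas for such families were developed further in \cite{DG}. Hypothesis (a) excludes the Az\'ema martingales.

Our aim is to determine how far (a) and (b) can be relaxed, and then to decide (b) for the one-dimensional examples that the relaxation brings in. Section \ref{s2} fixes the notation. In Section \ref{s3} we replace (a) by \emph{quadratic stability}, which covers both lines of work, and prove that the elementary iterated integrals then form an algebra.

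Section \ref{s4} contains the general result, Theorem \ref{main}: a quadratically stable family has the CRP \emph{if and only if} its polynomials are dense. Two examples show that this is sharp. Stability of order three does not suffice, even for bounded martingales. Moreover, (b) can neither be dropped from the theorem of \cite{DE} nor be replaced by the PRP.

In Section \ref{s5} we solve the CRP problem for all affine structure equations with constant coefficients (Theorem \ref{azema}). This is the harder part of the paper. Instead of approximating by polynomials, we derive a difference equation for the chaos projections of the complex powers $|X_t|^z$. For $\beta<-2$ a Liouville argument shows that nothing lies outside the chaos space. For $\beta>0$ a weighted estimate shows that the projections decay as $|\im z|\to\infty$, although the norms of the powers do not.

\section{Basic Definitions and Notations}\label{s2}
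We work in the setting of \cite{DE}. Throughout, $\X$ is a family of c\`adl\`ag square integrable martingales on $[0,T]$ such that $\langle X,Y\rangle$ is deterministic for all $X,Y\in\X$. The filtration $(\F_t)$ is the one generated by $\X$, augmented in the usual way, and $L^2:=L^2(\Omega,\F_T,\PP)$. Integrals are taken over $(0,t]$. We put
\[
\tilde X:=X-X_0,\qquad X\circ Y:=[\tilde X,\tilde Y]-\langle X,Y\rangle .
\]

An \emph{elementary iterated integral} of order $0$ is a constant process equal to a bounded $\F_0$-measurable variable. One of order $n\ge1$ is a process $\int_0^\cdot f(u)U_{u-}\dd X_u$, where $U$ has order $n-1$, $f$ is a bounded Borel function and $X\in\X$. Let $\El_n$ be the linear span of those of order at most $n$. Let $\J_n\subseteq L^2$ be the closed span of the terminal values of those of order exactly $n$.

We recall from \cite[Section 3]{DE} that elementary iterated integrals are square integrable martingales and that the spaces $\J_n$ are mutually orthogonal. For fixed integrators $X^1,\dots,X^n$, the terminal value depends isometrically on the kernel in
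\[
L^2\big(\Omega\times\{0<u_1<\dots<u_n\le T\},\ \PP|_{\F_0}\otimes\mathrm d\langle X^1,X^1\rangle\otimes\dots\otimes\mathrm d\langle X^n,X^n\rangle\big).
\]
The \emph{chaos space} is $\J:=\bigoplus_{n\ge0}\J_n$, and the CRP means $\J=L^2$. The PRP means that $L^2(\F_0)$ and the square integrable stochastic integrals with respect to members of $\X$ together span a dense subspace of $L^2$.

A \emph{simple product} is a variable
\[
F_0\prod_{i=1}^n(X^i_{t_i}-X^i_{s_i}),\qquad 0\le s_1<t_1\le s_2<\dots\le s_n<t_n\le T,
\]
with $n\ge0$, $X^i\in\X$ and $F_0$ bounded and $\F_0$-measurable. It is the iterated integral of $F_0$ times the indicator of $\prod_i(s_i,t_i]$. These rectangles form a $\pi$-system generating the Borel sets of the simplex, and countably many of them cover it. By the isometry,
\begin{equation}\label{simple}
\text{the simple products are total in }\J .
\end{equation}
Finally, the algebra $\Pol$ of \emph{polynomials} is generated by the bounded $\F_0$-measurable variables and the variables $\tilde X_t$, $X\in\X$, $t\le T$.

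\section{Quadratically Stable Families and Iterated Integrals}\label{s3}
\begin{definition}
The family $\X$ is \emph{stable of order $r$} if $X\circ Y\in\El_r$ for all $X,Y\in\X$. It is \emph{quadratically stable} if it is stable of order $2$.
\end{definition}

Under (a), $X\circ Y=\tilde Z$ for some $Z\in\X$. Thus compensated-covariation stable families are stable of order $1$.

Let $\A_n$ be the linear span of the processes $aI$, where $I\in\El_n$ and $a$ is a deterministic c\`adl\`ag function of finite variation.

\begin{lemma}\label{closure}
Let $Z\in\A_n$, let $f$ be a bounded Borel function, $X\in\X$, and let $A$ be a deterministic c\`adl\`ag function of finite variation. Then $\int fZ_-\dd X\in\El_{n+1}$ and $\int fZ_-\dd A\in\A_n$.
\end{lemma}
\begin{proof}
We may take $Z=aI$. The first claim holds because $fa_-$ is a bounded Borel function. For the second, put $C:=\int fa_-\dd A$. Integration by parts \cite[I.4.49]{JS} gives $\int I_-\dd C=CI-\int C\dd I$. The last integral lies in $\El_n$, since it only multiplies the outermost kernels of $I$ by $C$.
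\end{proof}

\begin{proposition}\label{algebra}
If $\X$ is quadratically stable, then $\A_n\A_m\subseteq\A_{n+m}$ for all $n,m\ge0$.
\end{proposition}
\begin{proof}
We use induction on $N=n+m$, the case $nm=0$ being clear. It suffices to multiply $I=\int fU_-\dd X$ and $I'=\int gV_-\dd Y$, where $U\in\El_{n-1}$ and $V\in\El_{m-1}$. We have
\[
II'=\int g(IV)_-\dd Y+\int f(I'U)_-\dd X+\int fg(UV)_-\dd\langle X,Y\rangle+\int fg(UV)_-\dd(X\circ Y).
\]
All integrands are locally bounded, so no moment assumption is needed here. By the induction hypothesis, $IV,I'U\in\A_{N-1}$ and $UV\in\A_{N-2}$. Lemma \ref{closure} places the first three terms in $\A_N$.

The process $X\circ Y$ is a finite sum of integrals $\int hS_-\dd Z$ with $h$ bounded Borel, $S\in\El_1$ and $Z\in\X$. The fourth term is therefore a sum of integrals $\int fgh\,(UVS)_-\dd Z$. The induction hypothesis gives $(UV)S\in\A_{N-1}$, and Lemma \ref{closure} applies once more.
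\end{proof}

\section{The Chaotic Representation Property}\label{s4}
\begin{theorem}\label{main}
Let $\X$ be quadratically stable. Then $\Pol\subseteq L^p$ for every $p<\infty$, and $\J$ is the closure of $\Pol$ in $L^2$. In particular, $\X$ has the CRP if and only if $\Pol$ is dense in $L^2$.
\end{theorem}
\begin{proof}
The spaces $\bigcup_n\A_n$ and $\bigcup_n\El_n$ have the same terminal values. By Proposition \ref{algebra} these form an algebra, which is contained in $\J\subseteq L^2$ and hence in every $L^p$, $p<\infty$. It contains the bounded $\F_0$-measurable variables and each $\tilde X_t=\int_0^T1_{(0,t]}\dd X$. Thus it contains $\Pol$. Conversely, simple products are polynomials, so $\J\subseteq\overline{\Pol}$ by \eqref{simple}.
\end{proof}

\begin{corollary}
A quadratically stable family satisfying \textup{(b)} has the CRP. If $\F_0$ is trivial, \textup{(b)} is also necessary.
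\end{corollary}
\begin{proof}
A monomial is a sum of terms $Fp$, where $F$ is a product of initial values and $p\in\Pol$. Under (b), $F$ has all moments, and truncating $F$ shows that $Fp\in\overline{\Pol}$. If $\F_0$ is trivial, $\Pol$ is the span of the monomials.
\end{proof}

The corollary contains \cite[Theorem 5.8]{DE}. We now show that Theorem \ref{main} is sharp. Both examples imitate the loss of a sign in Tanaka's equation, and they use a time set accumulating at the origin, as in \cite{E01}.

Let $t_n:=2^{-n}T$, and let $\G_0\supseteq\G_1\supseteq\cdots$ be $\sigma$-fields with trivial intersection. Up to null sets, take $\F_0$ trivial, $\F_T=\G_0$, and $\F_t=\G_{n+1}$ for $t_{n+1}\le t<t_n$. For $\gamma\in L^2(\G_n)\ominus L^2(\G_{n+1})$ the process $\gamma^{[n]}:=\gamma1_{[t_n,T]}$ is a martingale, and
\[
\langle\gamma^{[n]},\eta^{[n]}\rangle=\E[\gamma\eta\mid\G_{n+1}]\,1_{[t_n,T]}.
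\]
Covariations between different indices $n$ vanish. A family of such martingales has the PRP as soon as, for every $n$, the variables $h\gamma$ with $\gamma^{[n]}\in\X$ and $h$ bounded and $\G_{n+1}$-measurable are total in $L^2(\G_n)\ominus L^2(\G_{n+1})$.

\begin{proposition}
There is a family of bounded martingales with deterministic predictable covariations which is stable of order $3$, satisfies \textup{(b)} and has the PRP, but does not have the CRP.
\end{proposition}
\begin{proof}
Let $A_n,B_n$, $n\ge0$, be independent symmetric signs, and put
\[
\G_n:=\sigma(A_m,B_m:m\ge n),\qquad C_n:=A_nB_nA_{n+1}B_{n+2},\qquad \X:=\{A_n^{[n]},B_n^{[n]},C_n^{[n]}:n\ge0\}.
\]
Given $\G_{n+1}$, the variables $1,A_n,B_n,C_n$ are an orthonormal basis of the functions of $(A_n,B_n)$. This gives deterministic predictable covariations and the PRP. The product of two distinct variables among $A_n,B_n,C_n$ is the third one times $A_{n+1}B_{n+2}$, so $\X$ is stable of order $3$. Every function of finitely many signs is a polynomial, so (b) holds.

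Put $Y_n:=A_nB_nB_{n+1}$. Then $Y_n=C_nY_{n+1}$. A simple product is a multiple of some $\gamma_0\cdots\gamma_{N-1}$ with $\gamma_n\in\{1,A_n,B_n,C_n\}$. Conditioning successively on $\G_1,\dots,\G_N$ gives
\[
\E[Y_0\gamma_0\cdots\gamma_{N-1}]=\E\Big[Y_N\prod_{n<N}C_n\gamma_n\Big]=\E[Y_N]\prod_{n<N}\E[C_n\gamma_n]=0 .
\]
By \eqref{simple}, $Y_0\perp\J$.
\end{proof}

\begin{proposition}
There is a compensated-covariation stable family with deterministic predictable covariations which has the PRP but not the CRP.
\end{proposition}
\begin{proof}
Let $\nu_+,\nu_-$ be two distinct N-extremal probability solutions of an indeterminate Hamburger moment problem. They have the same moments and disjoint supports, and the polynomials are dense in both $L^2(\nu_+)$ and $L^2(\nu_-)$ (see \cite{Ak}).

Let $\theta_n$, $n\ge0$, be independent symmetric signs. Given these, let $\zeta_n$, $n\ge0$, be independent with laws $\nu_{\theta_{n+1}}$. Put $\varepsilon_n:=\theta_n\theta_{n+1}$. Since $\zeta_n$ determines $\theta_{n+1}$,
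\[
\G_n:=\sigma(\theta_m,\zeta_m:m\ge n)=\sigma(\varepsilon_m,\zeta_m:m\ge n).
\]
The pairs $(\theta_{n+1},\zeta_n)$ are independent, so $\bigcap_n\G_n$ is trivial. Given $\G_{n+1}$, the pair $(\varepsilon_n,\zeta_n)$ has law $\frac12(\delta_1+\delta_{-1})\otimes\nu_{\theta_{n+1}}$. In particular, its conditional moments are deterministic.

Let $\X$ consist of all $p(\varepsilon_n,\zeta_n)^{[n]}$, where $n\ge0$ and $p$ is a polynomial with $\E[p(\varepsilon_n,\zeta_n)]=0$. The predictable covariations are deterministic. Hypothesis (a) holds because $pq-\E[pq]$ is again a centred polynomial. The PRP follows from the density of polynomials in $L^2(\nu_\pm)$, applied on each of the events $\{\theta_{n+1}=\pm1\}$.

Given $(\theta_n)$, the expectation of a monomial in the $\varepsilon_n$ and $\zeta_n$ is a constant times a product of $\varepsilon_n$'s. Since $\theta_0$ is centred and independent of $(\varepsilon_n)$, it is orthogonal to $\Pol$. By Theorem \ref{main} the CRP fails.
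\end{proof}

\section{The CRP for Az\'ema Martingales}\label{s5}
Let $\alpha,\beta\in\R$, and let $X$ be a normal martingale on $\R_+$ solving
\begin{equation}\label{se}
\mathrm d[X,X]_t=\mathrm dt+(\alpha+\beta X_{t-})\dd X_t,\qquad X_0=0 .
\end{equation}
Then $X\circ X=\alpha X+\beta\int X_-\dd X$, so $\{X\}$ is quadratically stable. By Theorem \ref{main} and Doob's inequality, $\sup_{s\le t}|X_s|$ has all moments.

\begin{theorem}\label{azema}
The following are equivalent:
\textup{(i)} $X$ has the CRP on $[0,T]$;
\textup{(ii)} the polynomials in $X_t$, $t\le T$, are dense in $L^2(\F_T)$;
\textup{(iii)} $2\beta T\le\alpha^2$.
In particular, the Az\'ema martingale started at $0$ has the CRP if and only if $\beta\le0$.
\end{theorem}

The equivalence of (i) and (ii) is Theorem \ref{main}. For $\beta=0$, $X$ is a Brownian motion or a multiple of a compensated Poisson process, and the CRP is classical. From now on $\beta\ne0$ and $c:=1+\beta$. Then $Z:=X+\alpha/\beta$ is the Az\'ema martingale started at $\alpha/\beta$. We use the following known facts.

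\begin{itemize}
\item For every $\beta$ and every starting point, the Az\'ema martingale exists \cite{M} and is unique in law (\cite{E89,E90}; see also \cite{Ph}). Consequently it is strong Markov and has the PRP, and $\F_t$ is generated by $(Z_s)_{s\le t}$ and the null sets. Also, $(\lambda^{-1}Z_{\lambda^2t})$ is the Az\'ema martingale started at $Z_0/\lambda$, for $\lambda\neq0$.
\item For $f\in C^2(\R)$, \'Emery's change of variables formula \cite{E89} reads
\begin{equation}\label{ito}
\mathrm df(Z_t)=Df(Z_{t-})\dd Z_t+Lf(Z_t)\dd t,\qquad Df(x)=\frac{f(cx)-f(x)}{\beta x},\quad Lf(x)=\frac{Df(x)-f'(x)}{\beta x},
\end{equation}
where $Df$ and $Lf$ are extended to $x=0$ by continuity.
\end{itemize}
Taking jumps and continuous martingale parts in \eqref{se} gives $\Delta X\in\{0,\beta Z_-\}$ and $\int Z_-\dd X^c=0$. Integration by parts gives
\begin{equation}\label{square}
(\beta Z_t)^2=\alpha^2+\beta(2+\beta)[X,X]_t-2\beta t .
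\end{equation}

We now take the spaces $\J_n$ over the whole half-line and complexify them. Let $\Pi_n$ be the orthogonal projection onto $\J_n$, with $\Pi_{-1}:=0$, and let $Q:=I-\sum_n\Pi_n$. These projections commute with complex conjugation and with each $\E[\,\cdot\mid\F_t]$. Thus the projection of an $\F_t$-measurable variable is the same for all horizons $T\ge t$.

For $n\ge1$, $\J_n$ consists of the square integrable integrals $\int K\dd X$ with $K_s\in\J_{n-1}$ for almost all $s$. Hence $\Pi_n\int H\dd X=\int\Pi_{n-1}H_s\dd X_s$, and It\^o's isometry yields
\begin{equation}\label{proj}
\E\Big[\Pi\Big(\int H\dd X\Big)\int H'\dd X\Big]=\int\E[(\Pi'H_s)H'_s]\dd s
\qquad\text{for }(\Pi,\Pi')=(\Pi_n,\Pi_{n-1})\text{ or }(Q,Q).
\end{equation}

The first lemma treats the easy case. Results of this kind go back to \cite{E91}, and we claim no novelty for it.

\begin{lemma}\label{away}
If $|\beta Z|\ge\delta>0$ on $[0,T]$, then $X$ has the CRP on $[0,T]$.
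\end{lemma}
\begin{proof}
On $[0,T]$, $X$ is purely discontinuous and its jumps have modulus at least $\delta$. Let $t\le T$ and let $\xi$ be bounded and $\F_t$-measurable. By the PRP, $\xi=\E[\xi]+\int_0^tH\dd X$. The jumps $H\Delta X$ of the martingale closed by $\xi$ are bounded by $2\|\xi\|_\infty$. Therefore $\int_0^t1_{\{|H|>2\|\xi\|_\infty/\delta\}}\dd[X,X]=0$. Taking expectations, $\|H_s\|_\infty\le2\|\xi\|_\infty/\delta$ for almost all $s\le t$.

Put $R_n:=I-\sum_{j<n}\Pi_j$. By \eqref{proj}, $\|R_n\xi\|_2^2=\int_0^t\|R_{n-1}H_s\|_2^2\dd s$ for $n\ge1$. Induction gives $\|R_n\xi\|_2^2\le\|\xi\|_\infty^2(4t/\delta^2)^n/n!$, which tends to $0$.
\end{proof}

\paragraph{A Difference Equation for Complex Powers.}
Assume that $\alpha=0$ and $|c|>1$, that is, $\beta>0$ or $\beta<-2$. Put $e_z^+(x):=|x|^z$ and $e_z^-(x):=\operatorname{sgn}(x)|x|^z$. Then
\[
De^\pm_z=d_\pm(z)\,e^\mp_{z-1},\qquad Le^\pm_z=\psi_\pm(z)\,e^\pm_{z-2},
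\]
where
\[
d_+(z)=\frac{|c|^z-1}\beta,\qquad d_-(z)=\frac{\operatorname{sgn}(c)|c|^z-1}\beta,\qquad\psi_\pm(z)=\frac{d_\pm(z)-z}\beta .
\]
For a projection $\Pi$ as in \eqref{proj}, define the symmetric function
\[
G^\pm_\Pi(z,w):=\E\big[\big(\Pi e_z^\pm(X_1)\big)\,e_w^\pm(X_1)\big],\qquad\text{so that}\quad G^\pm_\Pi(z,\bar z)=\|\Pi e^\pm_z(X_1)\|_2^2 .
\]
If $\beta>0$, it is holomorphic for $\re z,\re w>0$. If $\beta<-2$, then $X_t^2\ge2t/|\beta|$ by \eqref{square}, and it is entire. In both cases it is bounded when $\re z$ and $\re w$ stay in compact subsets of the admissible range.

\begin{lemma}\label{diff}
Let $(\Pi,\Pi')$ be as in \eqref{proj}. Then
\begin{equation}\label{key}
\frac{z+w}2\,G^\pm_\Pi(z,w)=\psi_\pm(z)G^\pm_\Pi(z-2,w)+\psi_\pm(w)G^\pm_\Pi(z,w-2)+d_\pm(z)d_\pm(w)G^\mp_{\Pi'}(z-1,w-1).
\end{equation}
This holds for $\re z,\re w>2$ if $\beta>0$, and for all $z,w$ if $\beta<-2$.
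\end{lemma}
\begin{proof}
Formula \eqref{ito} applies to $e_z^\pm$ on $[1,\infty)$. Indeed, for $\beta>0$ this function is $C^2$, and for $\beta<-2$ it may be modified near $0$. Hence, for $t>1$, $e^\pm_z(X_t)=e^\pm_z(X_1)+M_z+V_z$ with
\[
M_z=d_\pm(z)\int_1^te^\mp_{z-1}(X_{s-})\dd X_s,\qquad V_z=\psi_\pm(z)\int_1^te^\pm_{z-2}(X_s)\dd s .
\]
The integrands are $L^2$-continuous in $s$, because $X$ has no fixed jump times and its supremum has all moments. In particular, $\|M_z\|_2=O(\sqrt{t-1})$ and $\|V_z\|_2=O(t-1)$ as $t\downarrow1$.

Insert these decompositions into $\E[(\Pi e^\pm_z(X_t))\,e^\pm_w(X_t)]$. The terms pairing $M_z$ or $M_w$ with a value at time $1$ vanish, since $\Pi$ preserves $L^2(\F_1)$. The term pairing $M_z$ with $M_w$ is given by \eqref{proj}. It follows that the right derivative at $t=1$ is the right-hand side of \eqref{key}. On the other hand, scaling preserves each chaos, so the expectation equals $t^{(z+w)/2}G^\pm_\Pi(z,w)$.
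\end{proof}

\paragraph{The Case $\beta<-2$.}
\begin{proposition}\label{neg}
If $\alpha=0$ and $\beta<-2$, then $X$ has the CRP on every $[0,T]$.
\end{proposition}
\begin{proof}
\emph{Step 1: reduction to a first-order system.} Put $a:=|c|>1$, $b:=-\beta$ and
\[
\varphi_\pm(z):=1-bz\mp a^z=-b^2\psi_\pm(z),\qquad h^\pm(z):=G_Q^\pm(z-1,-z-1).
\]
The functions $h^\pm$ are entire and bounded on vertical strips. Since $Q1=0$, we have $h^+(1)=0$. Moreover,
\[
b^2d_\pm(z)d_\pm(-z)=(1\mp a^z)(1\mp a^{-z})=\varphi_\pm(z)+\varphi_\pm(-z).
\]
Thus \eqref{key} with $w=-z$ and $\Pi=\Pi'=Q$ becomes
\[
\varphi_\pm(z)\big(h^\pm(z-1)-h^\mp(z)\big)+\varphi_\pm(-z)\big(h^\pm(z+1)-h^\mp(z)\big)=0 .
\]
In terms of $u^\pm(z):=h^\pm(z+1)-h^\mp(z)$, this reads
\begin{equation}\label{first}
\varphi_\pm(-z)\,u^\pm(z)=\varphi_\pm(z)\,u^\mp(z-1).
\end{equation}

\emph{Step 2: an explicit solution.} We use products of the generalized gamma type familiar from exponential functionals of L\'evy processes (cf.\ \cite{PS}). For $\re z<1/b$ define the holomorphic functions
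\[
W_\pm(z):=\frac{b^z}{\Gamma(1/b-z)}\prod_{j=0}^\infty\Big(1\mp\frac{(-1)^ja^{z-j}}{1-b(z-j)}\Big).
\]
Splitting off the factor $j=0$ gives $W_\pm(z)=\varphi_\pm(z)W_\mp(z-1)$. For $\re z\le0$ we have $|a^{z-j}|<|1-b(z-j)|$ unless $j=0$ and $z=0$. Hence in this half-plane $W_-$ has no zero, and $W_+$ vanishes only at $0$. That zero is simple, because $\varphi_+'(0)=-b-\log a\ne0$. The infinite product tends to $1$ as $|\im z|\to\infty$, uniformly for $-1\le\re z\le0$.

On the strip $-1-1/b<\re z<1/b$, put $U^\pm(z):=W_\pm(z)W_\mp(-z-1)$. For $|\re z|<1/b$,
\[
\varphi_\pm(-z)U^\pm(z)=W_\pm(z)W_\pm(-z)=\varphi_\pm(z)U^\mp(z-1).
\]
So $U^\pm$ also solves \eqref{first}.

\emph{Step 3: Liouville's theorem.} The meromorphic functions $\Phi^\pm:=u^\pm/U^\pm$ satisfy $\Phi^\pm(z)=\Phi^\mp(z-1)$ for $|\re z|<1/b$. This relation extends them meromorphically to $\mathbb C$, with period $2$. In $-1\le\re z\le0$ the only possible poles are a simple pole of $\Phi^+$ at $0$ and a simple pole of $\Phi^-$ at $-1$. Therefore $\sin(\pi z/2)\Phi^+(z)$ is entire and has period $4$.

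Each $1/U^\pm$ contains two gamma factors, and $u^\pm$ is bounded on vertical strips. By Stirling's formula there is a constant $C$ such that
\[
|\Phi^\pm(z)|\le C|\im z|^Ce^{-\pi|\im z|}\qquad\text{for }-1\le\re z\le0\text{ and large }|\im z| .
\]
Hence $\sin(\pi z/2)\Phi^+(z)$ is bounded and tends to $0$ as $|\im z|\to\infty$. It vanishes identically, and so $u^\pm=0$.

This means that $h^\pm(z+1)=h^\mp(z)$. The entire function $h^+$ is then periodic and bounded on vertical strips, hence constant. From $h^+(1)=0$ we conclude that $h^+=h^-=0$.

\emph{Step 4: functions of one time.} For real $y$ we have obtained $\|Qe^\pm_{-1+iy}(X_1)\|_2^2=h^\pm(iy)=0$. The variables $e^\pm_{-1+iy}(X_1)$ are total in $L^2(\sigma(X_1))$. Indeed, if $\overline{f(X_1)}$ is orthogonal to all of them, then on each half-line the finite measure $f(x)|x|^{-1}\PP(X_1\in\mathrm dx)$ has zero Fourier transform in the variable $\log|x|$. By scaling, $L^2(\sigma(X_t))\subseteq\J$ for every $t$.

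\emph{Step 5: functions of several times.} We prove by induction that $L^2(\sigma(X_{t_1},\dots,X_{t_n}))\subseteq\J$ for $t_1<\dots<t_n$. Put $s:=t_{n-1}$ and $t:=t_n$. Let $(\eta_j)$ be a real orthonormal basis of the closed span of the simple products whose intervals lie in $(s,t]$, constants included. Since $\langle X,X\rangle$ is deterministic, $(\eta_j)$ is also orthonormal conditionally on $\F_s$. Splitting the intervals of a simple product at $s$ and using \eqref{simple}, we get
\[
\J\cap L^2(\F_t)=\bigoplus_j\big(\J\cap L^2(\F_s)\big)\,\eta_j .
\]
For bounded $f$, Step 4 therefore gives $f(X_t)=\sum_j\E[f(X_t)\eta_j\mid\F_s]\,\eta_j$. By the Markov property, the coefficients have the form $g_j(X_s)$. Let $Y$ be a bounded function of $X_{t_1},\dots,X_{t_{n-1}}$. Then $Yg_j(X_s)\in\J\cap L^2(\F_s)$ by the induction hypothesis, and so $Yf(X_t)\in\J$. This completes the induction and the proof.
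\end{proof}

\paragraph{The Case $\beta>0$.}
\begin{proposition}\label{pos}
If $\alpha=0$ and $\beta>0$, then $X$ does not have the CRP on any $[0,T]$.
\end{proposition}
\begin{proof}
By scaling we may take $T=1$. Here $c>1$, so $d_+=d_-=:d$ and $\psi_+=\psi_-=:\psi$. Put
\[
K_n:=G^+_{\Pi_n}+G^-_{\Pi_n},\qquad k_n(y):=K_n(2+iy,2-iy)\ge0\quad(y\in\R).
\]
Bessel's inequality gives $\sum_nk_n(y)\le2\E[X_1^4]$. Under the CRP, equality would hold for every $y$. It is therefore enough to prove that $\sum_nk_n$ is integrable over $\R$.

\emph{Step 1: a weighted inequality.} Adding the two equations \eqref{key} at $z=3+iy$, $w=3-iy$ gives
\[
0\le3K_n(3+iy,3-iy)=2\re\big[\psi(3+iy)K_n(1+iy,3-iy)\big]+|d(3+iy)|^2k_{n-1}(y).
\]
Let $g$ be holomorphic in a neighbourhood of the strip $|\im y|\le1$, of order $O(|y|^{-4})$ in the strip, and positive on $\R$. Multiply by $\beta^2g(y)$ and integrate over $\R$. In the integral of $g(y)\psi(3+iy)K_n(1+iy,3-iy)$, move the contour to $\R-i$. This is allowed, because $K_n$ is bounded and $\psi$ grows at most linearly in the region crossed. With $\kappa:=(c^3+1)^2$ we obtain
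\begin{equation}\label{ineq}
0\le\int_\R(\Lambda g)\,k_n+\kappa\int_\R g\,k_{n-1},\qquad
\Lambda g(y):=2\re\big[g(y-i)\big(c^{4+iy}-1-4\beta-i\beta y\big)\big].
\end{equation}

\emph{Step 2: choice of the weight.} Fix an integer $m$ with $4\beta m\ge\frac32\kappa+1$. Put $\ell:=\log c$ and $\lambda:=c^4/(\beta\sinh\ell)$. For $0\le\epsilon\le\frac12$ define
\[
v_\epsilon(y):=\frac{(4+y^2)^m}{(1+\epsilon^2y^2)^{m+2}},\qquad\vartheta(y):=\frac{\lambda y\sin\ell y}{(\lambda+2)^2+y^2},\qquad g_\epsilon:=v_\epsilon(1+\vartheta).
\]
On $\R$ we have $|\vartheta|\le\frac12$, so $0<g_\epsilon\le\frac32v_\epsilon$. For $\epsilon>0$ the function $g_\epsilon$ is admissible in \eqref{ineq}. The role of $\vartheta$ is to cancel the oscillating term $c^{4+iy}$.

All estimates below are uniform in $\epsilon\in[0,\frac12]$. The zeros and poles of $v_\epsilon$ are imaginary and have modulus at least $2$. Hence $(\log v_\epsilon)'=O(|y|^{-1})$ and $(\log v_\epsilon)''=O(|y|^{-2})$ in the strip. As $y\to\pm\infty$, it follows that
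\[
\frac{v_\epsilon(y-i)}{v_\epsilon(y)}=1-i\,\frac{v_\epsilon'(y)}{v_\epsilon(y)}+O(y^{-2}).
\]
Also,
\[
\vartheta(y-i)=\frac\lambda y\big(\cosh\ell\,\sin\ell y-i\sinh\ell\,\cos\ell y\big)+O(y^{-2}).
\]
Substituting into the definition of $\Lambda$, we find
\begin{align*}
\frac{\Lambda g_\epsilon(y)}{v_\epsilon(y)}&=2(c^4-\beta\lambda\sinh\ell)\cos\ell y-2-8\beta-2\beta\,\frac{yv_\epsilon'(y)}{v_\epsilon(y)}+O(|y|^{-1})\\
&=-2-8\beta-2\beta\,\frac{yv_\epsilon'(y)}{v_\epsilon(y)}+O(|y|^{-1}).
\end{align*}
Now $yv_\epsilon'/v_\epsilon\ge-4-O(y^{-2})$, while $yv_0'/v_0=2m+O(y^{-2})$. Hence there are constants $R,C$, independent of $\epsilon$, such that
\begin{equation}\label{sign}
|\Lambda g_\epsilon|\le Cv_0\ \text{ on }\R,\qquad\Lambda g_\epsilon\le-v_\epsilon\ \text{ and }\ \Lambda g_0\le-4\beta m\,v_0\ \text{ for }|y|\ge R .
\end{equation}
Below, $C'$ denotes constants independent of $n$ and $\epsilon$.

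\emph{Step 3: each chaos separately.} For $\epsilon>0$, \eqref{ineq} and \eqref{sign} give
\[
\int_\R v_\epsilon k_n\le C'\int_{-R}^Rk_n+\tfrac32\kappa\int_\R v_0k_{n-1}.
\]
Since $k_{-1}=0$, monotone convergence and induction show that $\int v_0k_n<\infty$ for every $n$.

\emph{Step 4: summation over the chaoses.} By Step 3 and dominated convergence, \eqref{ineq} also holds for $g_0$. The last estimate in \eqref{sign} now yields
\[
4\beta m\int_\R v_0k_n\le C'\int_{-R}^Rk_n+\tfrac32\kappa\int_\R v_0k_{n-1}.
\]
Sum over $n\le N$. All terms are finite, so the choice of $m$ gives
\[
\int_\R v_0\sum_{n\le N}k_n\le C'\int_{-R}^R\sum_{n\le N}k_n\le4RC'\,\E[X_1^4].
\]
The bound does not depend on $N$, and $v_0\ge1$. Hence $\sum_nk_n$ is integrable.
\end{proof}

\paragraph{Arbitrary Starting Points.}
\begin{proof}[Proof of Theorem \ref{azema}]
Suppose first that $2\beta T\le\alpha^2$.
\begin{itemize}
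\item If $-2\le\beta<0$, then $X$ is bounded on $[0,T]$ by \eqref{square}. The polynomials are dense and Theorem \ref{main} applies. This is \'Emery's case.
\item If $\beta<-2$ and $\alpha=0$, Proposition \ref{neg} applies.
\item If $\beta<-2$ and $\alpha\neq0$, or if $0<2\beta T<\alpha^2$, then \eqref{square} bounds $|\beta Z|$ away from $0$, and Lemma \ref{away} applies.
\item If $2\beta T=\alpha^2>0$, the CRP holds on $[0,t]$ for all $t<T$. It extends to $[0,T]$ because $X_T=X_{T-}$ almost surely.
\end{itemize}

Now suppose that $2\beta T>\alpha^2$, so that $\beta>0$. By Proposition \ref{pos} we may assume $\alpha\ne0$. Let $\tau:=\inf\{t:Z_t=0\}$. We claim that $\PP(\tau<T)>0$.

Jumps multiply $Z$ by $c>0$, so the martingale $Z$ stopped at $\tau$ has constant sign. Its total quadratic variation is therefore almost surely finite. On $\{\tau=\infty\}$ the right-hand side of \eqref{square} would eventually be negative, so $\tau<\infty$ almost surely.

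Take $t_0<\alpha^2/(2\beta)$. On $[0,t_0]$, $X$ is purely discontinuous and jumps with the bounded intensity $(\beta Z)^{-2}$. With positive probability it has no jump there, and then $(\beta Z_{t_0})^2=\alpha^2-2\beta t_0$ by \eqref{square}. By the Markov property and scaling, $\tau-t_0$ is then distributed as $Z_{t_0}^2$ times the almost surely finite hitting time of $0$ from $1$. Choosing $t_0$ close to $\alpha^2/(2\beta)$ proves the claim.

Fix $\delta>0$ with $\PP(\tau\le T-\delta)>0$. The process $X':=Z_{\tau+\cdot}$ is an Az\'ema martingale started at $0$ and independent of $\F_\tau$. By Proposition \ref{pos} there is a nonzero square integrable functional $\eta$ of $(X'_t)_{t\le\delta}$ orthogonal to all chaoses of $X'$. The variable $\xi:=1_{\{\tau\le T-\delta\}}\eta$ is nonzero and $\F_T$-measurable. For $s<t$,
\[
X_t-X_s=(X_{t\wedge\tau}-X_{s\wedge\tau})+(X'_{(t-\tau)^+}-X'_{(s-\tau)^+}).
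\]
Given $\F_\tau$, every simple product of $X$ is thus a linear combination of simple products of $X'$. It is therefore orthogonal to $\xi$. By \eqref{simple}, $\xi\perp\J$, and the CRP fails.
\end{proof}

\section*{Conclusions}
Compensated-covariation stability can be relaxed to stability of order two, but not of order three. In this larger class, density of the polynomials is the exact condition for the CRP, and it does not follow from the PRP. For affine structure equations the condition reduces to $2\beta T\le\alpha^2$. In particular, the Az\'ema martingales with $\beta>0$ are self-similar Markov normal martingales having the PRP without the CRP.

We have not found a criterion in terms of the coefficients for a general quadratically stable family. Lemma \ref{diff} relies on scaling and on a one-dimensional state space, so time-dependent coefficients and multidimensional Az\'ema martingales are not covered by Theorem \ref{azema}.

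\end{document}
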